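\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{{\bf E}}
\newcommand{\1}{{\bf 1}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cS}{{\cal S}}
\newcommand{\eps}{\varepsilon}

\title{The Nonzero-sum Dynkin Game with Asymmetric Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N$-player nonzero-sum Dynkin games in continuous time in which each player has his own filtration and prefers another player to do the stopping. Suppose that information comes from one public source and $N$ private sources, whose joint law has a density with respect to a product measure. We prove that $\eps$-equilibria exist, and that an exact Nash equilibrium exists once a public signal is added. No signal is needed if the public information is discrete or absent. Neither restriction can be removed. With independent private values and a public Brownian motion there may be no exact equilibrium. With nested filtrations there may be no $\eps$-equilibrium.
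\end{abstract}

\noindent{\bf AMS classification}: 91A55; 91A27; 91A15; 60G40.

\noindent{\bf Keywords}: Dynkin game; asymmetric information; war of attrition; randomized stopping time; Nash equilibrium.

\section{Introduction}

In a Dynkin game with asymmetric information, $N$ players may stop a system, and each of them decides on the basis of his own observations. Think of firms which wait for a rival to leave a market, all seeing the demand and each knowing only its own costs. If player $i$ chooses the time $\tau_i$, and $R_i:=\min_{j\ne i}\tau_j$, his payoff is
\begin{equation}\label{payoff}
J_i=\E\big[X^i_{\tau_i}\1_{\{\tau_i<R_i\}}+Q^i_{\tau_i}\1_{\{\tau_i=R_i\}}+Y^i_{R_i}\1_{\{\tau_i>R_i\}}\big].
\end{equation}
Here $\tau_i$ is a randomized stopping time of the filtration of player $i$. We work under the usual order $X^i\le Q^i\le Y^i$, which makes the game a war of attrition. The question is whether there is a Nash equilibrium point (NEP), that is, a profile from which no player gains by deviating alone.

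When the players share one filtration, the subject goes back to Dynkin \cite{Dy}. Equilibria in pure stopping times were obtained by Hamad\`ene and Zhang \cite{HZ} for two players and by Hamad\`ene and Hassani \cite{HH} for $N$ players. See \cite{SS,LS} for two-player $\eps$-equilibria without an order on the payoffs.

With different filtrations, the zero-sum case is well understood. After work on Markovian models \cite{Gr,GG,DEG}, De Angelis, Merkulov and Palczewski \cite{DMP} proved that a saddle point exists for arbitrary filtrations, and \cite{DPS} develops the corresponding martingale theory. The existence proof uses a minimax theorem, which is not available for nonzero-sum games.

The nonzero-sum case has been treated one model at a time. Deterministic wars of attrition with private types appear in \cite{MW,FT}. Equilibria are constructed for exit games driven by a diffusion in \cite{KP,CP}, and for other specific games in \cite{DE,Ja,GaG}. To our knowledge there is no existence theorem for general payoff processes and information that evolves in time, even for two players.

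Our aim is to settle this existence problem. We assume that each player observes a public source and a private one, and that the joint law of the sources is absolutely continuous with respect to a product measure. No Markov, symmetry or supermartingale property is required. The results are the following.
\begin{itemize}
\item[(a)] There is an $\eps$-NEP for every $\eps>0$ (Theorem \ref{thm:eps}).
\item[(b)] There is an exact NEP once a public signal is added. If the public information is discrete or absent, the game itself has a NEP (Theorem \ref{thm:main}).
\item[(c)] The signal cannot be dispensed with. There is a two-player game without NEP in which a Brownian motion is public and the values are private and independent (Theorem \ref{thm:brown}). Thus the existence theorem of \cite{HH} is destroyed by an arbitrarily small amount of private information.
\item[(d)] The assumption on the information cannot be dropped, in contrast with the zero-sum case. There is a two-player game without $\eps$-NEP in which one player is at all times better informed than the other (Theorem \ref{thm:nested}). For one-shot games, nested information does guarantee $\eps$-equilibria \cite{JLS}.
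\end{itemize}

The main obstacle to (b) is that (\ref{payoff}) is discontinuous at ties. We overcome it with an argument resembling the one by which Hamad\`ene and Hassani pass to the limit in their scheme \cite[Proposition 2.1, Lemma 4.3, Proposition 4.1]{HH}. Each player optimizes an auxiliary payoff in which a tie pays $Y^i$. The approximations are then tested against a deviation which withdraws from ties, and this shows that the ties of the limit cost nothing. In \cite{HH} the approximations are decreasing sequences of best replies. By (c), they cannot in general converge to an equilibrium on the given space in our setting; our argument runs along weakly convergent equilibria of finite games.

Several ingredients have earlier sources. The absolute continuity condition is that of Milgrom and Weber \cite{MW}. The backward approximation of a filtration by finite ones is in the spirit of \cite{SS}. Compactness of randomized stopping times is due to Baxter and Chacon \cite{BC}, and our handling of public information in the limit follows the weak solutions of mean field games of timing \cite{CDL}. Example (c) encodes Tsirelson's equation \cite{Ts,Yo}. Ergodic obstructions to equilibrium in Bayesian games were found in \cite{Si,He}, and example (d) follows Simon and Tomkowicz \cite{ST} in using a branching shift. Its last step is the two-copy test for endogeny of \cite{AB}.

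Section 2 contains the assumptions, a sufficient condition for equilibrium and the compactness theorem that we use. The approximating games are studied in Section 3 and their limit in Section 4. The two counterexamples are in Section 5.

\section{Setting of the game and assumptions}

We fix a horizon $T>0$, an integer $N\ge2$ and a probability space $(\Omega,\cF,P)$. Player $i\in\{1,\dots,N\}$ has a filtration $(\cF^i_t)_{t\le T}$, and $\cF_t:=\bigvee_i\cF^i_t$ is the pooled filtration. Processes are jointly measurable but need not be adapted. We use the following terms.

(i) A \emph{stopping rule} of a filtration $({\cal G}_t)$ is a probability kernel $\gamma(\omega,dt)$ from $\Omega$ to $[0,T]$ such that $\gamma([0,t))$ is ${\cal G}_t$-measurable for each $t$. Taking quantiles shows that it is a mixture of $({\cal G}_{t+})$-stopping times. If the measurability holds only up to null sets, one obtains a stopping rule by choosing versions for rational $t$ and regularizing from the left.

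(ii) A \emph{strategy} of player $i$ is a stopping rule of $(\cF^i_t)$.

(iii) For a process $Z$, let $\|Z\|:=\sup_\gamma\E\int|Z_t|\,\gamma(dt)$, where $\gamma$ runs over the stopping rules of $(\cF_t)$. Let $\cal C$ be the class of continuous processes $Z$ with $\E\sup_t|Z_t|<\infty$. A process is \emph{regular} if it is a limit, for $\|\cdot\|$, of elements of $\cal C$.

\begin{assum}\label{ass} For all $i=1,\dots,N$:

\noindent{\bf (A1)} $X^i$ and $Y^i$ are regular.

\noindent{\bf (A2)} $X^i\le Q^i\le Y^i$ and $Q^i_T=Y^i_T$.

\noindent{\bf (A3)} If $t<T$ and $X^j_t(\omega)=Y^j_t(\omega)$ for some $j$, then $Q^i_t(\omega)=Y^i_t(\omega)$.

\noindent{\bf (A4)} There are probability spaces $(\Omega_j,\cH^j,\mu_j)$, $j=0,\dots,N$, with $\cH^j$ countably generated, and filtrations $(\cH^j_t)$ with $\cH^j_T=\cH^j$, such that
\[
(\Omega,\cF)=\prod_{j=0}^N(\Omega_j,\cH^j),\qquad P\ll\mu:=\bigotimes_{j=0}^N\mu_j,\qquad \cF^i_t=\cH^0_t\otimes\cH^i_t .
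\]
\end{assum}

\begin{rem}
(i) In (A4) the factor $\Omega_0$ carries the public information. It may also carry hidden variables, which enter $\cH^0$ but not $\cH^0_t$ for $t<T$. The assumption allows types with a joint density and arbitrarily correlated finite types. By Girsanov's theorem it also allows public and private observations of a hidden bounded drift in independent Brownian noises.

(ii) Condition (A3) is the pathwise form of assumption (A4) of \cite{HH}. It holds if $X^j<Y^j$ on $[0,T)$ for all $j$. The terminal condition in (A2) holds, after a change of time, in infinite horizon games whose three payoffs have a common limit.

(iii) Regular processes may jump. Let $Z$ be RCLL and adapted to the usual augmentation of $(\cF_t)$, with $\E\sup|Z|<\infty$ and totally inaccessible jump times. If $\sigma$ is the time of the $k$-th jump larger than $\eps$, its compensator $C$ is continuous. Hence, uniformly over stopping times $\rho$,
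\[
P(\rho<\sigma\le\rho+h)\le\E\sup_t(C_{(t+h)\wedge T}-C_t)\longrightarrow0\qquad(h\to0).
\]
On short intervals free of such jumps, $Z$ oscillates by at most $2\eps$. So the continuous processes $h^{-1}\int_0^hZ_{(t+s)\wedge T}\,ds$ converge to $Z$ for $\|\cdot\|$.
\end{rem}

Under a profile $\alpha=(\alpha^1,\dots,\alpha^N)$, the times $\tau_i$ are drawn from the laws $\alpha^i(\omega,\cdot)$, independently given $\omega$, and $J_i(\alpha)$ is defined by (\ref{payoff}). We write $(\beta,\alpha^{-i})$ for the profile in which $\alpha^i$ is replaced by $\beta$.

\begin{defn}
Let $\eps\ge0$. The profile $\alpha$ is an $\eps$-NEP if $J_i(\beta,\alpha^{-i})\le J_i(\alpha)+\eps$ for every $i$ and every strategy $\beta$ of player $i$. A NEP is a $0$-NEP.
\end{defn}

\begin{defn}
Under (A4), a \emph{public signal} is a filtered measurable space $(K,(\cK_t)_{t\le T})$ together with a probability kernel $\pi(\omega_0,d\kappa)$ such that $\pi(\cdot,B)$ is $\cH^0_t$-measurable, up to $\mu_0$-null sets, for all $B\in\cK_t$. The \emph{extended game} is played on $\Omega\times K$, with the probability $P(d\omega)\pi(\omega_0,d\kappa)$, the filtrations $\cF^i_t\otimes\cK_t$ and the same payoff processes.
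\end{defn}

A public signal is thus a lottery seen by all. Given the public history up to $t$, its outcomes up to $t$ say nothing about the future or about anybody's private information.

Let $\rho$ be the minimum of some of the $\tau_j$, under any profile of the original game or of an extended game. By the monotone class theorem, the conditional law of $\rho$ given $\omega$ is a stopping rule of $(\cF_t)$. Therefore
\begin{equation}\label{norm}
\E|Z_\rho|\le\|Z\|\quad\text{for every process $Z$ on $\Omega$.}
\end{equation}

We now introduce two auxiliary payoffs, in which a tie before $T$ pays $Y^i$ and $X^i$ respectively. Put
\[
u_i^+(s,r)=\begin{cases}X^i_s&\text{if }s<r,\\ Y^i_r&\text{otherwise,}\end{cases}
\qquad
u_i^-(s,r)=\begin{cases}X^i_s&\text{if }s\le r\text{ and }s<T,\\ Y^i_r&\text{otherwise,}\end{cases}
\]
and $J_i^\pm(\alpha):=\E[u_i^\pm(\tau_i,R_i)]$. By (A2), $J_i^-\le J_i\le J_i^+$. The next criterion plays the role of \cite[Proposition 2.1]{HH}.

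\begin{prop}\label{crit}
Assume (A2). Let $\alpha$ be a profile of the original game or of an extended game such that, for each $i$,

(i) $J^+_i(\beta,\alpha^{-i})\le J^+_i(\alpha)$ for every strategy $\beta$ of player $i$;

(ii) $Q^i_{\tau_i}=Y^i_{\tau_i}$ a.s. on $\{\tau_i=R_i<T\}$.

\noindent Then $\alpha$ is a NEP of that game.
\end{prop}

\begin{proof}
By (ii) and $Q^i_T=Y^i_T$ we have $J_i(\alpha)=J_i^+(\alpha)$. Hence $J_i(\beta,\alpha^{-i})\le J^+_i(\beta,\alpha^{-i})\le J_i(\alpha)$.
\end{proof}

We shall use the following standard facts on stable convergence.

\begin{thm}[\cite{JM}; see also \cite{BC}]\label{stable}
Let $(S,\Sigma,\lambda)$ be a probability space with $\Sigma$ countably generated, and let $M$ be a compact metric space. Consider the probability kernels $\gamma$ from $S$ to $M$, modulo $\lambda$-null sets, with the coarsest topology for which the maps
\[
\gamma\mapsto\langle\gamma,g\otimes f\rangle:=\iint g(s)f(z)\,\gamma(s,dz)\,\lambda(ds)
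\]
are continuous for all bounded measurable $g$ and continuous $f$. This space is compact and metrizable. Moreover $\gamma\mapsto\iint h\,d\gamma\,d\lambda$ is continuous whenever $h(s,z)$ is measurable in $s$, continuous in $z$, and $\int\sup_z|h|\,d\lambda<\infty$.
\end{thm}

\section{The approximating games and their properties}

In this section and the next we assume (A1), (A2) and (A4). Let us multiply all payoff processes by $dP/d\mu$ and replace $P$ by $\mu$. This changes neither the strategies nor the expected payoffs, and it preserves each of (A1)--(A3). So we suppose from now on that $P=\mu$.

A \emph{grid} is a sequence $0=t_0<t_1<\dots<t_m=T$. A \emph{grid strategy} of player $i$ is a kernel $\beta$ carried by $\{t_1,\dots,t_m\}$ such that $\beta(\{t_k\})$ is $\cF^i_{t_k}$-measurable for each $k$. Set
\[
\eta(h):=\max_i\inf_{Z\in\cal C}\Big(2\|X^i-Z\|+\E\sup_{|s-t|\le h}|Z_s-Z_t|\Big).
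\]
By (A1), $\eta(h)\to0$ as $h\to0$. The first lemma says that a player can withdraw from all ties at a small cost.

\begin{lem}\label{delay}
Fix a grid of mesh at most $h$. In the original game or in an extended game, for each strategy $\beta$ of player $i$ there is a grid strategy $\beta'$ such that, for all $\alpha^{-i}$,
\[
J_i^+(\beta,\alpha^{-i})\le J_i^-(\beta',\alpha^{-i})+\eta(h).
\]
\end{lem}

\begin{proof}
Let $\sigma$ be drawn from $\beta$. Let $\sigma'$ be the first grid point strictly after $\sigma$, with $\sigma'=T$ if $\sigma=T$. Its conditional law $\beta'$ satisfies $\beta'([0,t_k])=\beta([0,t_k))$ for $k<m$, so it is a grid strategy.

If $\sigma\ge R_i$, then $\sigma'>R_i$ or $\sigma'=T$, and $u_i^-(\sigma',R_i)=Y^i_{R_i}=u^+_i(\sigma,R_i)$. If $\sigma<R_i$, then $u_i^+(\sigma,R_i)=X^i_{\sigma\wedge R_i}$, while $u_i^-(\sigma',R_i)\ge X^i_{\sigma'\wedge R_i}$ by (A2). The loss is thus at most $\E|X^i_{\sigma\wedge R_i}-X^i_{\sigma'\wedge R_i}|$, which is at most $\eta(h)$ by (\ref{norm}).
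\end{proof}

Next we solve the game on a grid, by reducing it to a finite one.

\begin{lem}\label{finite}
Fix a grid and $\delta>0$. The original game has a profile $\alpha$ of grid strategies such that $J^-_i(\beta,\alpha^{-i})\le J^-_i(\alpha)+3\delta$ for every $i$ and every grid strategy $\beta$ of player $i$.
\end{lem}

\begin{proof}
{\bf Step 1: finite observations.} Finite unions of rectangles generate $\cF$. So there are finite-valued measurable maps $s^j_m$ on $\Omega_j$, $j=0,\dots,N$, and functions $\tilde X^i_k,\tilde Y^i_k$ of $(s^0_m,\dots,s^N_m)$ with
\[
\sum_{i,k}\E\big[|X^i_{t_k}-\tilde X^i_k|+|Y^i_{t_k}-\tilde Y^i_k|\big]\le\delta .
\]
Let $C>0$ bound all these functions. Define $\tilde J_i$ as $J_i^-$, with $\tilde X,\tilde Y$ in place of $X,Y$. On profiles of grid strategies, $|\tilde J_i-J_i^-|\le\delta$.

Put $\delta':=\delta/(2Cm)$. For each $j$ we define $s^j_{m-1},\dots,s^j_1$ in this order. Let $p^j_k$ be the conditional law of $(s^j_{k+1},\dots,s^j_m)$ given $\cH^j_{t_k}$. It takes values in a finite-dimensional simplex. Partition this simplex into finitely many Borel cells of $\ell^1$-diameter at most $\delta'$, and let $s^j_k$ be the cell containing $p^j_k$. For $i\ge1$ set
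\[
\cS^i_k:=\sigma(s^0_l,s^i_l:\ l\le k)\subset\cF^i_{t_k}.
\]
We claim that every function $\phi$ of the variables $(s^j_l)_{j,l}$ with $|\phi|\le C$ satisfies
\begin{equation}\label{immers}
\big|\E[\phi\,|\,\cF^i_{t_k}]-\E[\phi\,|\,\cS^i_k]\big|\le2C\delta' .
\end{equation}
Indeed, $P$ is a product measure. So $\E[\phi|\cF^i_{t_k}]$ is obtained by fixing $s^0_l,s^i_l$ for $l\le k$, and integrating the remaining variables against $p^0_k\otimes p^i_k$ and the laws of $(s^j_l)_l$, $j\ne0,i$. On an atom of $\cS^i_k$ this integral oscillates by at most $2C\delta'$, and it is constant there if $k=m$. This proves (\ref{immers}).

{\bf Step 2: the finite game.} Let player $i$ choose among the finitely many $(\cS^i_k)$-stopping times with values in $\{1,\dots,m\}$, with payoff $\tilde J_i$. By Nash's theorem \cite{Na} this game has a mixed equilibrium. It defines a profile $\alpha$ of grid strategies.

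Fix $i$. Let $\phi_k$ be his payoff in this game when he stops at $t_k$, averaged over the draws of the others with $\omega$ fixed. It is a function of $(s^j_l)_{j,l}$ bounded by $C$. Let $(V_k)$ be the Snell envelope of $(\E[\phi_k|\cS^i_k])_k$ in the filtration $(\cS^i_k)$. Then $|V_k|\le C$, and $\tilde J_i(\alpha)=\E V_1$ since $\alpha^i$ is a best reply.

By (\ref{immers}), $\E[\phi_k|\cF^i_{t_k}]\le V_k+2C\delta'$, and $(V_k-2C\delta'k)_k$ is an $(\cF^i_{t_k})$-supermartingale. Every $(\cF^i_{t_k})$-stopping time $\nu$ therefore satisfies
\[
\E\phi_\nu\le\E V_\nu+2C\delta'\le\E V_1+2C\delta'm=\tilde J_i(\alpha)+\delta .
\]
A grid strategy is a mixture of such stopping times. Returning from $\tilde J_i$ to $J^-_i$ costs at most $2\delta$.
\end{proof}

\begin{thm}\label{thm:eps}
Assume (A1), (A2) and (A4). For each $\eps>0$ the original game has a profile $\alpha$ such that, for every $i$ and every strategy $\beta$ of player $i$,
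\begin{equation}\label{strong}
J_i^+(\beta,\alpha^{-i})\le J_i^-(\alpha)+\eps .
\end{equation}
In particular $\alpha$ is an $\eps$-NEP.
\end{thm}

\begin{proof}
Combine Lemmas \ref{delay} and \ref{finite} with $\eta(h)+3\delta\le\eps$, and recall that $J_i^-\le J_i\le J_i^+$.
\end{proof}

\section{Existence of an exact equilibrium point}

Let $\alpha_n$ satisfy (\ref{strong}) with $\eps=1/n$. We first construct a limit of this sequence.

For $i\ge1$, let $K_i$ be the set of stopping rules on $(\Omega_i,(\cH^i_t),\mu_i)$, modulo null sets, with the topology of Theorem \ref{stable}. A kernel $\gamma$ belongs to $K_i$ exactly when, for all $t$ and all continuous $f$ vanishing on $[t,T]$, the variable $\int f\,d\gamma$ lies in $L^2(\cH^i_t)$. This condition is closed. Hence $K:=K_1\times\dots\times K_N$ is compact and metrizable. Let $\cK_t$ be generated by the maps
\begin{equation}\label{gen}
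\kappa\mapsto\langle\kappa^i,g\otimes f\rangle,\qquad f=0\text{ on }[t,T].
\end{equation}
Define $\kappa_n:\Omega_0\to K$ by $\kappa^i_n(\omega_0):=\alpha^i_n(\omega_0,\cdot)$. It records how the players use their private information when the public history is $\omega_0$. By Fubini's theorem, $\kappa_n$ is measurable from $\cH^0_t$ to $\cK_t$.

By Theorem \ref{stable}, after passing to a subsequence, the kernels $\delta_{\kappa_n(\omega_0)}$ converge to a kernel $\pi(\omega_0,d\kappa)$. Let $\varphi$ be a continuous function of finitely many of the maps (\ref{gen}). Then $\int\varphi\,d\pi$ is the weak limit of the variables $\varphi(\kappa_n)\in L^2(\cH^0_t)$, so it lies in $L^2(\cH^0_t)$. By the monotone class theorem, $\pi$ is a public signal.

In the extended game, let player $i$ follow the $i$-th component of the signal:
\[
\alpha^i(\kappa,\omega_i):=\kappa^i(\omega_i).
\]
To see that this defines a strategy, expand $\kappa^i([0,t))$ in an orthonormal basis of the separable space $L^2(\cH^i_t)$. The coefficients are $\cK_t$-measurable in $\kappa$. The sum of the series in $L^2(K\times\Omega_i)$ is then a $\cK_t\otimes\cH^i_t$-measurable version of $\alpha^i([0,t))$.

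Write $\tau=(\tau_1,\dots,\tau_N)$. Let $\E_n$ denote expectation for $(\omega,\kappa,\tau)$ when $\kappa=\kappa_n(\omega_0)$ and $\alpha_n$ is played. Let $\E$ and $P$ refer to the extended game when $\alpha$ is played.

\begin{lem}\label{conv}
Let $Z$ be regular and let $\rho$ be the minimum of some of the $\tau_j$. Let $\psi(\omega,\kappa)$ be bounded, measurable in $\omega$ and continuous in $\kappa$, and let $B\subset[0,T]^N$ be a Borel set.

(i) If $P(\tau\in\partial B)=0$, then $\E_n[\psi Z_\rho\1_B(\tau)]\to\E[\psi Z_\rho\1_B(\tau)]$.

(ii) If $B$ is open and $Z\ge0$, then $\liminf_n\E_n[Z_\rho\1_B(\tau)]\ge\E[Z_\rho\1_B(\tau)]$.

\noindent Boundaries and open sets are relative to $[0,T]^N$.
\end{lem}

\begin{proof}
For bounded measurable $g_j$ and continuous $\varphi,f_i$, independence of the factors gives
\[
\E_n\Big[g_0(\omega_0)\varphi(\kappa)\prod_{i=1}^Ng_i(\omega_i)f_i(\tau_i)\Big]=\int g_0\,\varphi(\kappa_n)\prod_{i=1}^N\langle\kappa_n^i,g_i\otimes f_i\rangle\,d\mu_0 .
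\]
The integrand is $g_0$ times a continuous function of $\kappa_n$. So this quantity converges to the same expectation under $\E$. The products of the $g_j$ are total in $L^1(\mu)$, and the products $\varphi\prod f_i$ are total among continuous functions. Hence the conditional laws of $(\kappa,\tau)$ given $\omega$ converge in the sense of Theorem \ref{stable}.

Suppose $Z\in\cal C$. By that theorem, the finite measures $B\mapsto\E_n[(\psi Z_\rho)^\pm\1_B(\tau)]$ converge weakly, and both assertions follow from the portmanteau theorem. A regular $Z$ is approximated by elements of $\cal C$, which can be taken nonnegative if $Z\ge0$. By (\ref{norm}) the error is uniform in $n$.
\end{proof}

The next lemma carries deviations from the limit back to the approximations.

\begin{lem}\label{lift}
For every strategy $\beta$ of player $i$ in the extended game,
\[
J^+_i(\beta,\alpha^{-i})\le\liminf_nJ_i^-(\alpha_n).
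\]
\end{lem}

\begin{proof}
Let $h>0$. Choose a grid of mesh at most $h$ with $P(R_i=t_k)=0$ for $0<k<m$, and let $\beta'$ be given by Lemma \ref{delay}. Write
\[
p_k:=\beta'(\{t_k\})=q_k\prod_{l<k}(1-q_l),
\]
where $q_k$ is $[0,1]$-valued and $\cF^i_{t_k}\otimes\cK_{t_k}$-measurable, and $q_m=1$. Then $J^-_i(\beta',\alpha^{-i})=\sum_k\E[p_k\,u_i^-(t_k,R_i)]$.

The $\sigma$-field $\cK_{t_k}$ is generated by continuous functions. So $q_k$ is a limit in probability of finite sums of products $g(\omega)\varphi(\kappa)$, where $g$ is bounded and $\cF^i_{t_k}$-measurable and $\varphi$ is continuous and $\cK_{t_k}$-measurable. Truncate these sums to $[0,1]$. The variables $u_i^-(t_k,R_i)$ are integrable, so we obtain a grid strategy whose weights $\hat p_k(\omega,\kappa)$ are continuous in $\kappa$ and satisfy
\begin{equation}\label{l1}
J_i^+(\beta,\alpha^{-i})\le\sum_k\E[\hat p_k\,u_i^-(t_k,R_i)]+\eta(h)+h .
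\end{equation}

The weights $\hat p_k(\omega,\kappa_n(\omega_0))$ define a grid strategy of the original game. By (\ref{strong}) and $J_i^-\le J_i^+$,
\begin{equation}\label{l2}
\sum_k\E_n[\hat p_k\,u_i^-(t_k,R_i)]\le J_i^-(\alpha_n)+1/n .
\end{equation}
Now $u_i^-(t_m,R_i)=Y^i_{R_i}$, and for $k<m$
\[
u_i^-(t_k,R_i)=X^i_{t_k}\1_{\{R_i\ge t_k\}}+Y^i_{R_i}\1_{\{R_i<t_k\}}.
\]
Apply Lemma \ref{conv}(i) to $Y^i$ and to the constant process $X^i_{t_k}$. By the choice of the grid, the sum in (\ref{l2}) converges to the sum in (\ref{l1}). It remains to let $h\to0$.
\end{proof}

We now apply this lemma to $\alpha^i$ itself. This step has an analogue in \cite{HH}. Put
\[
\rho:=\min_j\tau_j,\qquad D^i:=Y^i-X^i,\qquad d:=\min_jD^j .
\]

\begin{prop}\label{ties}
(i) For every $i$ and every strategy $\beta$ of player $i$ in the extended game, $J_i^+(\beta,\alpha^{-i})\le J_i^+(\alpha)$.

(ii) Under $\alpha$, we have $d_\rho=0$ a.s. on the event that $\rho<T$ and at least two players stop at $\rho$.
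\end{prop}

\begin{proof}
By the definitions of $u_i^\pm$,
\[
J_i^-(\alpha_n)=\E_n[Y^i_\rho]-\E_n[D^i_\rho\1_{\{\tau_i=\rho<T\}}],\qquad
J_i^+(\alpha)=\E[Y^i_\rho]-\E[D^i_\rho\1_{\{\tau_i<R_i\}}].
\]
Lemma \ref{conv}(i) gives $\E_n[Y^i_\rho]\to\E[Y^i_\rho]$. The set $\{\tau_i<R_i\}$ is open and contained in $\{\tau_i=\rho<T\}$. So, for every regular $Z\ge0$, Lemma \ref{conv}(ii) gives
\begin{equation}\label{lsc}
\liminf_n\E_n[Z_\rho\1_{\{\tau_i=\rho<T\}}]\ge\E[Z_\rho\1_{\{\tau_i<R_i\}}].
\end{equation}
With $Z=D^i$ we get $\limsup_nJ_i^-(\alpha_n)\le J_i^+(\alpha)$. Together with Lemma \ref{lift}, this proves (i).

Taking $\beta=\alpha^i$ in Lemma \ref{lift} now shows that $J_i^-(\alpha_n)\to J_i^+(\alpha)$. In other words,
\[
\E_n[D^i_\rho\1_{\{\tau_i=\rho<T\}}]\longrightarrow\E[D^i_\rho\1_{\{\tau_i<R_i\}}].
\]
The processes $d$ and $D^i-d$ are nonnegative. They are regular, being Lipschitz functions of regular processes. Subtracting (\ref{lsc}) for $Z=D^i-d$, we find
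\[
\limsup_n\E_n[d_\rho\1_{\{\tau_i=\rho<T\}}]\le\E[d_\rho\1_{\{\tau_i<R_i\}}].
\]
We sum over $i$. At least one player stops at $\rho$, and $\{\rho<T\}$ is open. Hence
\[
\E[d_\rho\1_{\{\rho<T\}}]\le\liminf_n\E_n[d_\rho\1_{\{\rho<T\}}]\le\sum_i\E[d_\rho\1_{\{\tau_i<R_i\}}].
\]
The events $\{\tau_i<R_i\}$ are disjoint, and their complement in $\{\rho<T\}$ is the event in (ii). Since $d\ge0$, assertion (ii) follows.
\end{proof}

We can now state the main result.

\begin{thm}\label{thm:main}
Assume (A1)--(A4).

(i) There is a public signal for which the extended game has a NEP.

(ii) Suppose that $\cH^0_t$ is generated by a countable partition for each $t<T$, as is the case when there is no public information. Then the original game has a NEP.
\end{thm}

\begin{proof}
(i) Proposition \ref{ties}(i) is the first condition of Proposition \ref{crit}. On $\{\tau_i=R_i<T\}$ we have $d_{\tau_i}=0$ a.s., and then $Q^i_{\tau_i}=Y^i_{\tau_i}$ by (A3). This is the second condition.

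(ii) Countably many of the maps (\ref{gen}) with $t<T$ separate the points of $K$. Each of them, evaluated at $\kappa_n$, is constant on the cells of a countable partition which does not depend on $n$. By a diagonal argument and the compactness of $K$, the subsequence can be chosen so that $\kappa_n(\omega_0)$ converges to some $\kappa_\infty(\omega_0)$ for every $\omega_0$. Then $\pi=\delta_{\kappa_\infty}$, and $\kappa_\infty$ is measurable from $\cH^0_t$ to $\cK_t$. So the kernels $\alpha^i(\kappa_\infty(\omega_0),\omega_i)$ are strategies of the original game, and they coincide a.s. with the $\alpha^i$. Every deviation in the original game is also one in the extended game. Hence these strategies form a NEP.
\end{proof}

\section{Non-existence of equilibrium points}

Both games of this section have two players. The processes $X^i$ and $Y^i$ are bounded and continuous, with $X^i<Y^i$. We take $Q^i=X^i$ on $[0,T)$ and $Q^i_T=Y^i_T$. Thus (A1)--(A3) hold.

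In both games, player $i$ has an open set $O_i\subset(0,T)$ of \emph{windows}, which he knows at time $0$. We shall have $X^i=-2$ outside $O_i$, and $Y^i\ge-1$ everywhere. The \emph{tent} on an open interval is the function equal to $0$ outside the interval, equal to $1$ at its midpoint, and affine on each closed half.

\begin{lem}\label{window}
Let $\eps\ge0$. Under an $\eps$-NEP, the event
\[
B_i:=\{\tau_i\notin O_i,\ \tau_i\le R_i,\ \tau_i<T\}
\]
has probability at most $\eps$.
\end{lem}

\begin{proof}
Let player $i$ replace $\tau_i$ by $T$ whenever $\tau_i\notin O_i$. He gains at least $1$ on $B_i$, and his payoff is unchanged elsewhere.
\end{proof}

In the first game the players share a Brownian motion.

\begin{thm}\label{thm:brown}
Let $0<\delta<1$. There is a two-player game which satisfies (A1)--(A4), has no NEP, and has the following form. Player $i$ observes a Brownian motion $W$ and an integer type $\theta_i$, where $W,\theta_1,\theta_2$ are independent and $P(\theta_1=\theta_2=0)\ge1-\delta$. His payoff processes are adapted to his own filtration.
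\end{thm}

\begin{proof}
Let $T=2$. For $k\ge1$ put $p_k:=\delta2^{-k}$. Player 1 has type $k$ with probability $p_k$ for odd $k$, and player 2 has type $k$ with probability $p_k$ for even $k$. With the remaining probability the type is $0$.

Let $I_k:=(2^{-2k},2^{-2k+1})$, with midpoint $m_k$ and tent $b_k$. Let $(\xi_k,U_k)$ be a function of the increment $W_{2^{-2k}}-W_{2^{-2k-1}}$ with uniform law on $\{-1,1\}\times(0,1)$. This increment is taken over the gap between $I_{k+1}$ and $I_k$. Let $e_k$ be the continuous function equal to $0$ up to time $1+2^{-2k+1}$, equal to $1$ from time $1+2^{-2k+2}$ on, and affine in between.

A player of type $0$ has no window, and $X=-2$, $Y=0$. A player of type $k\ge1$ has the windows $I_k$ and $1+I_k$, and
\begin{align*}
X_t&=-2+(2+p_{k+1}\xi_kU_k)\,b_k(t)+2b_k(t-1),\\
Y_t&=2b_k(t)+\xi_kb_{k+1}(t-1)+b_k(t-1)-e_k(t).
\end{align*}
These processes have all the stated properties. The windows of the two players are always disjoint. Suppose that there is a NEP.

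{\bf Step 1: stops before $T$ occur only in the windows.} By Lemma \ref{window}, $B_1$ and $B_2$ are null. So $\tau_1=\tau_2=T$ a.s. on $\{\theta_1=\theta_2=0\}$. The type of the opponent is independent of $(W,\theta_i,\tau_i)$. It follows that a player of type $0$ a.s. does not stop before $T$. Consequently $\tau_i\in O_i\cup\{T\}$ a.s. when the opponent has type $0$. By the same independence, this holds a.s.

{\bf Step 2: a type $k\ge1$ who does not stop in $I_k$ stops at $1+m_k$.} Let him replace his time by $1+m_k$ whenever it is not in $I_k$. If the opponent stops before $1+I_k$, nothing changes. Otherwise the replacement yields $0$, whereas any other time of $1+I_k$ yields a negative amount and $T$ yields $-1$. This second case occurs at least when the opponent has type $0$. The claim follows.

{\bf Step 3: the choice in $I_k$.} Let $x_k$ be the conditional probability, given $W$, that type $k$ stops in $I_k$. It depends only on $W$ up to time $2^{-2k+1}$. Given $W$, the opponent of type $k$ has not stopped before $I_k$ with probability
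\[
a_k:=1-\sum_{l>k,\ l-k\text{ odd}}p_lx_l\ \in(0,1].
\]
Both $a_k$ and $x_{k+1}$ depend only on $W$ up to time $2^{-2k-1}$.

Given $W$, stopping at $t\in I_k$ yields $a_kX_t$ to type $k$. This is largest at $t=m_k$, where it equals $a_kp_{k+1}\xi_kU_k$. Stopping at $1+m_k$ yields $\xi_k$ if the opponent stops at $1+m_{k+1}$, and $0$ otherwise. Its conditional mean is $\xi_kp_{k+1}(1-x_{k+1})$. The advantage of $m_k$ over $1+m_k$ is therefore
\[
\Delta_k:=p_{k+1}\,\xi_k\,\big(a_kU_k-(1-x_{k+1})\big),
\]
which is known at the start of $I_k$. As $U_k$ is independent of $(a_k,x_{k+1})$, we have $\Delta_k\ne0$ a.s. Optimality forces $x_k=\1_{\{\Delta_k>0\}}$ a.s. This holds for all $k$, so that $x_{k+1}\in\{0,1\}$ as well. With $s_k:=2x_k-1\in\{-1,1\}$ we obtain
\[
s_k=\xi_k\,s_{k+1},\qquad k\ge1 .
\]

{\bf Step 4: this equation has no adapted solution.} First, $\E s_n=\E\xi_n\,\E s_{n+1}=0$ for all $n$. Let ${\cal G}_n$ be generated by the increments of $W$ after time $2^{-2n+1}$. Then $\xi_1,\dots,\xi_{n-1}$ are ${\cal G}_n$-measurable and $s_n$ is independent of ${\cal G}_n$. Hence
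\[
\E[s_1|{\cal G}_n]=\xi_1\cdots\xi_{n-1}\,\E s_n=0 .
\]
The $\sigma$-fields ${\cal G}_n$ increase to $\sigma(W)$. So $s_1=0$ a.s., which is absurd.
\end{proof}

In the second game (A4) fails.

\begin{thm}\label{thm:nested}
There is a two-player game which satisfies (A1)--(A3), with $\cF^2_t\subset\cF^1_t$ for all $t$, and which has no $\eps$-NEP for $\eps=10^{-10}$.
\end{thm}

\begin{proof}
Label the vertices of the infinite rooted ternary tree with independent pairs, each uniform on $\{-1,1\}\times(1,2)$. Let $\zeta$ be the labelled tree, $\nu$ its law, $(\xi,U)$ the label of the root, and $\zeta^1,\zeta^2,\zeta^3$ the three subtrees. Put $\zeta^0:=\partial$, an extra point. Let $(a,c)$ be independent of $\zeta$ and uniform on $\{1,2\}\times\{0,1,2,3\}$. The types of the players are
\[
\theta_a:=\zeta,\qquad\theta_{3-a}:=\zeta^c .
\]
Let $T=5$. For $t<5/2$, $\cF^1_t=\sigma(\theta_1)$ and $\cF^2_t$ is trivial. For $t\ge5/2$, $\cF^1_t=\sigma(\zeta,a,c)$ and $\cF^2_t=\sigma(\theta_2)$.

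Define three random variables with values in $[-1,1]$ by the table
\[
\begin{array}{l|ccc}
 &Z^1&Z^2&V\\ \hline
a=1,\ c=0&-\xi U/2&0&0\\
a=1,\ c\ge1&0&0&-\xi/2\\
a=2,\ c=0&-1&\xi(3-U)/2&0\\
a=2,\ c\ge1&0&-\xi/2&0
\end{array}
\]
The windows are $O_1=(1,2)$ and $O_2=(3,4)$, with tents $b_1$ and $b_2$. Let $w_i(t):=(1-2\,{\rm dist}(t,O_i))^+$, and set
\[
X^i=b_iZ^i-2(1-b_i),\qquad Y^1=2w_1+b_2V,\qquad Y^2=2w_2 .
\]
Suppose that $\alpha$ is an $\eps$-NEP with $\eps=10^{-10}$.

{\bf Step 1: reduction to a one-shot game.} The variable $x_1:=\alpha^1(O_1)$ is a function of $\theta_1$, and $x_2:=\int b_2\,d\alpha^2$ is a function of $\theta_2$. Put
\begin{align*}
\Phi_1(x_1,x_2)&:=\E\big[x_1(\theta_1)Z^1+(1-x_1(\theta_1))\,x_2(\theta_2)V\big],\\
\Phi_2(x_1,x_2)&:=\E\big[(1-x_1(\theta_1))\,x_2(\theta_2)Z^2\big].
\end{align*}
By Lemma \ref{window}, the event $B:=B_1\cup B_2$ has probability at most $2\eps$. Outside $B$ there are two cases.
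\begin{itemize}
\item If $\tau_1\in O_1$, player 1 stops first and alone. He receives at most $Z^1$, and player 2 receives $0$.
\item If $\tau_1\notin O_1$, either player 2 stops first and alone in $O_2$, or both players wait until $T$. Player 1 receives $b_2(\tau_2)V$, and player 2 at most $b_2(\tau_2)Z^2$.
\end{itemize}
All payoffs lie in $[-2,2]$. Hence $J_i(\alpha)\le\Phi_i(x_1,x_2)+6\eps$.

Outside $B$ we also have $\tau_2>1$, and $\tau_1\in O_1$ or $\tau_1>3$. So, outside $B$, player 1 gets at least $Z^1$ by stopping at $3/2$, and at least $b_2(\tau_2)V$ by waiting until $T$. Likewise player 2 gets at least $\1_{\{\tau_1\notin O_1\}}Z^2$ by stopping at $7/2$, and at least $0$ by waiting.

Let $y$ be a measurable $\{0,1\}$-valued function of the type. Let player $i$ stop at the midpoint of $O_i$ if $y(\theta_i)=1$, and wait otherwise. He obtains at least the value of $\Phi_i$ with $x_i$ replaced by $y$, minus $6\eps$. Consequently such a replacement raises $\Phi_i$ by at most $13\eps$.

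{\bf Step 2: the actions almost follow a majority rule.} Put
\[
g_j(\zeta):=\xi\Big(\sum_{l=1}^3x_j(\zeta^l)-U\Big),\qquad y_i:=\1_{\{g_{3-i}>0\}},\qquad y_i(\partial):=0 .
\]
From the table, up to a term of $\Phi_1$ which does not involve $x_1$,
\[
\Phi_1=\frac1{16}\int x_1g_2\,d\nu-\frac{x_1(\partial)}8,\qquad
\Phi_2=\frac1{16}\int x_2\big(g_1-\xi(3-U)x_1(\partial)\big)\,d\nu .
\]
Applying Step 1 to $y_1$ and then to $y_2$ gives
\begin{align*}
\frac1{16}\int|g_2|\,|x_1-y_1|\,d\nu+\frac{x_1(\partial)}8&\le13\eps,\\
\frac1{16}\int|g_1|\,|x_2-y_2|\,d\nu\le13\eps+\frac{x_1(\partial)}8&\le26\eps .
\end{align*}
The variable $U$ has density at most $1$ and is independent of the subtrees. So $\nu(|g_j|\le\sqrt\eps)\le2\sqrt\eps$, and
\[
\int|x_i-y_i|\,d\nu\le2\sqrt\eps+416\sqrt\eps\le\lambda:=\frac1{200}.
\]
Replacing $x_j$ by $y_j$ in $g_j$ changes its sign only if $U$ lies between the two sums. This has probability at most $3\lambda$. Moreover $\sum_ly_j(\zeta^l)>U$ exactly when at least two of the terms equal $1$. Thus the signs $s_i:=2y_i-1$ satisfy, with $j=3-i$,
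\begin{equation}\label{maj}
\nu\Big(s_i(\zeta)\ne\xi\,{\rm Maj}\big(s_j(\zeta^1),s_j(\zeta^2),s_j(\zeta^3)\big)\Big)\le3\lambda,
\end{equation}
where ${\rm Maj}(u,v,w)=(u+v+w-uvw)/2$. In particular the means $\bar s_i:=\int s_i\,d\nu$ satisfy $|\bar s_i|\le6\lambda$.

{\bf Step 3: no measurable signs satisfy (\ref{maj}).} Let $\zeta_{(n)}$ have the labels of $\zeta$ at depths less than $n$, and fresh independent labels elsewhere. Put
\[
r_i(n):=\E[s_i(\zeta)s_i(\zeta_{(n)})].
\]
This is the second moment of the conditional expectation of $s_i(\zeta)$ given the labels at depths less than $n$. So $r_i(n)\ge0$, and $r_i(n)\to1$ by martingale convergence.

The trees $\zeta$ and $\zeta_{(n+1)}$ have the same root label. Their three pairs of subtrees are independent copies of $(\zeta,\zeta_{(n)})$. We apply (\ref{maj}) to both trees and expand the product of the two majorities. With $r:=r_j(n)$, this gives
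\[
r_i(n+1)\le\frac{3r+r^3+6\bar s_j^{\,2}(1-r)}4+12\lambda .
\]
If $r\le1/2$, the right-hand side is at most $13/32+54\lambda^2+12\lambda<1/2$. As $r_i(0)=\bar s_i^{\,2}<1/2$, induction gives $r_i(n)\le1/2$ for both players and all $n$. This contradicts $r_i(n)\to1$.
\end{proof}

\begin{rem}
The game of Theorem \ref{thm:brown} has infinitely many types. With finitely many types and a public Brownian motion, Theorems \ref{thm:eps} and \ref{thm:main}(i) apply, but we do not know whether the signal can be removed. Note also that Theorem \ref{thm:main} does not contain the theorem of \cite{HH}, which for a common filtration yields pure strategies and allows certain predictable jumps.
\end{rem}

\end{document}
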